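\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}

\begin{document}

\title[Completeness of transfer matrices]{Completeness of the transfer matrices of twisted $q$-Yangians and of the open XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

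\begin{abstract}
We study the transfer matrices of the orthogonal and symplectic twisted $q$-Yangians on tensor products of vector representations. We prove that, away from explicit resonances, each sector of the space of states is the regular representation of a Frobenius algebra generated by the transfer matrix. The evaluation parameters are allowed to coincide. Hence all joint eigenspaces in a sector are one-dimensional, and its spectrum is simple in the unitary regime. In the orthogonal case, we present this algebra as a complete intersection, which determines the whole spectrum. Finally, we prove the same results for the open XXZ chain with general non-diagonal boundary terms, including the homogeneous chain.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Molev, Ragoucy and Sorba \cite{MRS} associated with the Lie algebras $\mathfrak{o}_N$ and $\mathfrak{sp}_N$ two coideal subalgebras of ${\rm U}_q(\widehat{\mathfrak{gl}}_N)$, the twisted $q$-Yangians. Their generator matrix $B(z)$ obeys a reflection equation, so Sklyanin's method \cite{Sk} attaches to it a transfer matrix with commuting coefficients; see \cite{AV} for general quantum symmetric pairs. Recently, Bagnoli, Ko\v{z}i\'c and Zhang \cite{BKZ} derived commutative families in both algebras from the center at the critical level. The first member of their family is $\tr DB(z)$ for a certain diagonal matrix $D$. Rescaling the rows and columns of $B(z)$ turns it into $\tau(z)=\tr CB(z)$, where $C$ is any invertible diagonal matrix.

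In this paper, we ask whether these families are complete: do they determine their eigenvectors, and what are their eigenvalues? We consider the corresponding open spin chains, i.e. the tensor products of $n$ vector representations with evaluation parameters $x_1,\ldots ,x_n$.

For closed chains, such questions were answered by Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} in the case of the Yangian of $\mathfrak{gl}_N$, and by Feigin, Frenkel and Rybnikov \cite{FFR} for Gaudin models. Less is known in the presence of a boundary. Nazarov and Olshanski \cite{NO} constructed maximal commutative subalgebras of the twisted Yangians, and eigenvalues for the related chains were obtained by the Bethe ansatz \cite{Do,GMR}, without a proof of completeness. For the open XXZ chain and for the rational $\mathfrak{gl}_N$ reflection algebra, separation of variables gives the complete spectrum \cite{FKN,MN}; see \cite{NT} for a recent account. That method requires the $x_j$ to be distinct, and so it does not give completeness or simplicity for the homogeneous chain, the one with a local Hamiltonian.

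Our main results are Theorems \ref{thm_cyc}, \ref{thm_spec} and \ref{thm_xxz}. The first holds for all $N$, for both twisted $q$-Yangians, and for all $C$ and $x_j$ outside explicit resonances, so the $x_j$ may coincide. It states that each sector of the chain is the regular representation of a Frobenius algebra generated by the coefficients of $\tau(z)$. In the orthogonal case the whole chain is a single sector, while in the symplectic case the sectors play the role of weight spaces. Simplicity of the spectrum in the unitary regime follows. The second theorem presents this algebra, in the orthogonal case, by explicit functional equations, so that eigenvectors up to scalars correspond bijectively to their solutions. The third theorem gives all of these statements for the open XXZ chain with general non-diagonal boundaries. As far as we know, it is the first such result for the homogeneous chain. The matrix $D$ of \cite{BKZ} is itself resonant. For $C=D$ we obtain the spectrum with multiplicities in the orthogonal case, but we do not claim cyclicity.

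We regard the $x_j$ as variables. As in Cherednik's approach to the quantum Knizhnik--Zamolodchikov equations \cite{Ch,SV}, the exchange relations then give rise to divided difference operators. The difficulty is that $\tau(x_j)$ also involves the quantum Brauer algebra of Molev \cite{Mo}. We overcome it in Theorem \ref{thm_fil}, by constructing a filtration which starts from a single vector, is generated by an affine Hecke algebra, and is preserved by the quantum Brauer algebra.

\section{Preliminaries}

In this section, we introduce the open spin chains and collect the identities for their building blocks. Until Section \ref{sec_xxz}, the number $q\in\CC^\times$ is not a root of unity. We write $\ve=q-q^{-1}$.

\subsection{Reflection equation}
Let $N\geqslant 2$, let $e_1,\ldots ,e_N$ be the standard basis of $\CC^N$ and let $P$ be the permutation operator. Set
$$
R=q\sum_i e_{ii}\ot e_{ii}+\sum_{i\neq j}e_{ii}\ot e_{jj}+\ve\sum_{i<j}e_{ij}\ot e_{ji},\qquad \widetilde R=R_{21}^{-1}=R-\ve P,
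$$
and $R(z)=R-z\widetilde R$. This matrix satisfies the Yang--Baxter equation and $R(1)=\ve P$. Its transpose is $R_{21}(z)$, and $R(z)R_{21}(1/z)$ is a scalar. Denote by $R'$ and $R'(z)$ the partial transposes of $R$ and $R(z)$ in the first factor. They commute with $P$. The twisted $q$-Yangians are governed by the \emph{reflection equation}
\begin{equation}\label{re}
R(z/w)B_1(z)R'(1/zw)B_2(w)=B_2(w)R'(1/zw)B_1(z)R(z/w).
\end{equation}
Every constant diagonal matrix is a solution. We fix one of the following constant solutions, along with a scalar $\eta$:
\begin{align*}
&\text{orthogonal case:}&&G=1,&&\eta=q^2;\\
&\text{symplectic case ($N$ even):}&&G=\textstyle\sum_{r}(q\,e_{2r-1\,2r}-e_{2r\,2r-1}),&&\eta=-1.
\end{align*}
Let $\Vc_n=(\CC^N)^{\ot n}$ and $x=(x_1,\ldots ,x_n)\in(\CC^\times)^n$. With an auxiliary copy of $\CC^N$ labeled by $0$, define
$$
L(z)=R_{01}(z/x_1)\cdots R_{0n}(z/x_n),\qquad B(z)=L(z)\,G_0\,L(1/z)^{t_0}.
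$$
By \cite[Sect. 3]{MRS}, $B(z)$ satisfies \eqref{re}. Up to a scalar factor, it is the action of the generator matrix of the twisted $q$-Yangian on $\Vc_n$.

Let $\Omega=\sum_a e_a\ot e_a$ and $Q=\Omega\,\Omega^t$. We shall mostly use the operators $g=RP$, $k=PR'$ and
$$
g(u)=R(u)P=(1-u)g+\ve u,\qquad k(u)=PR'(u)=(1-u)k+\ve u\,Q.
$$
The matrix $g$ is symmetric, and it satisfies the braid relation and $(g-q)(g+q^{-1})=0$. We write $g_j$ and $k_j$ for the actions on the factors $j$ and $j+1$. Let $s_j$ swap $x_j$ and $x_{j+1}$. By the Yang--Baxter equation, we have
\begin{equation}\label{exch}
L(z;x)\,g_j(x_j/x_{j+1})=g_j(x_j/x_{j+1})\,L(z;s_jx),
\end{equation}
and so the same relation holds for $B(z)$. Up to a scalar, the coefficient of $z^n$ in $B(z)$ is
$$
S^{(n)}=\widetilde R_{01}\cdots\widetilde R_{0n}\,G_0\,R'_{0n}\cdots R'_{01}.
$$
As an operator on $\Vc_{n+1}$, it equals $g_1^{-1}\cdots g_n^{-1}G_{n+1}k_n\cdots k_1$.

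\subsection{Quantum Brauer generators}
Introduce the vector and the covector
$$
\cu=G_2\,\Omega,\qquad \ca=\Omega^tk^{-1}G_2^{-1}=\sum_a q^{2a-2N-1}(e_a\ot e_a)^t\,G_2^{-1}.
$$
One checks directly that
\begin{equation}\label{cupg}
g\,\cu=q^{-1}\eta\,\cu,\qquad \ca\, g=q^{-1}\eta\,\ca,\qquad \ve\,\ca\cu=1-q^{-2N},
\end{equation}
and that $\ca^t=(\Delta\ot\Delta)\cu$ for an invertible diagonal matrix $\Delta$. We use the same symbols for the maps $\cu\colon\Vc_{n-2}\to\Vc_n$ and $\ca\colon\Vc_n\to\Vc_{n-2}$ which involve the last two factors. Let $E=\cu\ca$.

\begin{lem}\label{lem_cup}
\begin{enumerate}
\item We have $S^{(2)}(1\ot\cu)=G\ot\cu$ and $(1\ot\ca)S^{(2)}=G\ot\ca$.
\item The operator $(g_1-g_3)g_2$ annihilates $\cu\ot\cu$ and $\ca^t\ot\ca^t$.
\item Let $E_{n-1}=E$ and $E_j=g_jE_{j+1}g_j^{-1}$. Then
$$
G_nk_{n-1}(u_{n-1})\cdots k_1(u_1)=\prod_{j=1,\ldots ,n-1}^{\longleftarrow}(1-u_j+\ve u_jE_j)\cdot G_nk_{n-1}\cdots k_1.
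$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $R'_{01}\Omega_{12}=\widetilde R_{02}^{-1}\Omega_{12}$ and $R'_{02}\Omega_{12}=\widetilde R_{01}^{-1}\Omega_{12}$. Hence \eqref{re} for $G$ gives
$$
\widetilde R_{01}\widetilde R_{02}G_0R'_{02}G_2R'_{01}\Omega_{12}
=\widetilde R_{01}G_2R'_{02}G_0\widetilde R_{02}R'_{01}\Omega_{12}=G_0G_2\Omega_{12},
$$
which is the first equality. Next, take the leading coefficient in $z$ of \eqref{re} for $n=1$. It has the form $S^{(2)}X=XS'$, where $X=g_2(w/x_1)G_3k_2(1/wx_1)$ and $S'$ is constant. Since $w/x_1$ and $wx_1$ are independent, we may take $X=g_2G_3k_2$ or $X=g_2G_3Q_{23}$. Thus $S^{(2)}$ commutes with $g_2G_3Q_{23}(g_2G_3k_2)^{-1}=E$, and the second equality follows from the first.

(2) A direct check shows that $k_2(\Omega\ot v)=g_1(v\ot\Omega)$. Therefore $G_4k_3k_2(\Omega\ot\cu)=g_1g_2(\cu\ot\cu)$. By (1), the left-hand side equals $g_3g_2(\cu\ot\cu)$. The claim for $\ca^t$ follows as $g$ commutes with $\Delta\ot\Delta$.

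(3) Let $n=2$ and $x_2\to\infty$ in \eqref{exch}, and transpose the auxiliary factor. This yields $k_2k_1(u)g_2=g_1k_2(u)k_1$, whence $k_2(Q_{12}k_1^{-1})k_2^{-1}=g_1(Q_{23}k_2^{-1})g_1^{-1}$. It remains to write $k(u)=(1-u+\ve uQk^{-1})k$ and move the first factors to the left.
\end{proof}

\subsection{Transfer matrix}
For an invertible matrix $C=\diag(c_1,\ldots ,c_N)$ let
$$
\tau(z)=\tr_0\,C_0B(z).
$$
The \emph{Bethe algebra} $\Bc$ is the unital subalgebra of $\mathop{\mathrm{End}}\Vc_n$ generated by the coefficients of this Laurent polynomial. The next lemma is the twisted version of standard facts from \cite{Sk}.

\begin{lem}\label{lem_tau}
The algebra $\Bc$ is commutative. For generic $x$, the coefficients of $\tau(z)$ lie in the span of $1,\tau(x_1),\ldots ,\tau(x_n)$. Moreover,
\begin{equation}\label{scat}
\tau(x_1)=\ve(q-q^{-1}x_1^{-2})\,g_1(\tfrac{x_1}{x_2})\cdots g_{n-1}(\tfrac{x_1}{x_n})\,G_n\,k_{n-1}(\tfrac1{x_1x_n})\cdots k_1(\tfrac1{x_1x_2})\,C_1.
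\end{equation}
\end{lem}

\begin{proof}
Let $X=R'(1/zw)$ and $Z=(R(1/zw)^{-1})^{t_1}$. Both commute with $P$, and $Z^{t_1}X^{t_1}=1$. Hence
$$
\tau(z)\tau(w)=\tr_{1,2}C_2ZC_1B_1(z)XB_2(w),\quad \tau(w)\tau(z)=\tr_{1,2}C_1ZC_2B_2(w)XB_1(z).
$$
By \eqref{re}, these agree if $C_1ZC_2R(z/w)=R(z/w)C_2ZC_1$. The transpose of $Z$ is proportional to $R'(zw)$. Thus, after transposing and conjugating by $P$, this condition becomes the reflection equation for $C$.

Next, apply $R(z^2)L_1(z)L_2(1/z)=L_2(1/z)L_1(z)R(z^2)$ to $P\cu$ and take the coefficients of $e_i\ot e_i$. We get
$$
(q-q^{-1}z^2)\,\tau(z)=(q^{-1}\eta-q\eta^{-1}z^2)\,\tau(1/z).
$$
In the symplectic case, this gives $\tau(q^{-1})=0$. In the orthogonal case, $S^{(n)}$ is unitriangular in the auxiliary factor, so the leading coefficient of $\tau(z)$ is a scalar. In both cases, the $2n+1$ coefficients are recovered from this scalar and the values $\tau(x_j^{\pm1})$.

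Finally, \eqref{scat} follows from $R(1)=\ve P$ and $\tr_0C_0P_{01}R'_{01}(u)=(q-q^{-1}u)C_1$.
\end{proof}

By \eqref{exch}, the other values are
\begin{equation}\label{scatj}
\tau(x_j)=W_j\,\tau(x_j;\,x_j,x_1,\ldots ,\widehat{x_j},\ldots ,x_n)\,W_j^{-1},\qquad W_j=g_{j-1}(\tfrac{x_{j-1}}{x_j})\cdots g_1(\tfrac{x_1}{x_j}).
\end{equation}

\section{Action of the affine Hecke algebra}

In this section, we work with operators which do not depend on $x$. Our goal is Theorem \ref{thm_fil}. Define
$$
\rho=G_nk_{n-1}\cdots k_1C_1,\qquad Y_j=g_j^{-1}\cdots g_{n-1}^{-1}\,\rho\,g_1\cdots g_{j-1}.
$$
By \eqref{scat} and \eqref{scatj}, $Y_j$ is the limit of a scalar multiple of $\tau(x_j)$ in the region $x_1\gg\cdots\gg x_n\gg1$. Hence the $Y_j$ commute. Clearly $Y_{j+1}=g_jY_jg_j$, and $Y_1=S^{(n-1)}C_1$ commutes with $g_2,\ldots ,g_{n-1}$ by \eqref{exch}. Thus we have an action of the affine Hecke algebra. In particular, for any polynomial $f$ we have the Bernstein relation
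\begin{equation}\label{bern}
g_jf(Y)-(s_jf)(Y)\,g_j=\ve\,\frac{f-s_jf}{1-Y_j/Y_{j+1}}(Y).
\end{equation}

Assign to each index $a=1,\ldots ,N$ a \emph{color}, a partner $\bar a$ and a number $\gamma_a$ as follows. In the orthogonal case, the color is $a$, $\bar a=a$ and $\gamma_a=c_a$. In the symplectic case, the color is $\lceil a/2\rceil$, $\bar a$ is the other index of that color, and
$$
\gamma_a^2=-q^3c_ac_{\bar a},\qquad \gamma_{\bar a}=-\gamma_a.
$$
We say that $C$ is \emph{regular} if $\gamma_a/\gamma_b\notin q^{\ZZ}$ for all $a\neq b$. We assume this throughout the section.

For a word $\ba=a_1\ldots a_n$ in the letters $1,\ldots ,N$, let $\mu_b$ be the number of occurrences of $b$. We call $\mu=(\mu_b)$ the \emph{content} of $\ba$. The \emph{color content} of a word, or of a standard basis tensor, counts the occurrences of the colors. Put
\begin{equation}\label{yz}
z_b(\ba)=\gamma_b\,q^{\mu_b+\mu_{\bar b}},\qquad y_j(\ba)=z_{a_j}(\ba)\,q^{-2\#\{l\geqslant j\,:\,a_l=a_j\}}.
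\end{equation}

\begin{pro}\label{pro_Y}
There is a basis $(v_\ba)$ of $\Vc_n$ such that $Y_jv_\ba=y_j(\ba)v_\ba$ for all $j$.
\end{pro}

\begin{proof}
For $Z=\diag(z_1,\ldots ,z_N)$, the vector $kZ_1g(e_a\ot e_b)$ equals $q^{2\delta_{ab}}z_b\,e_a\ot e_b$ plus terms whose first index exceeds $a$. By induction, the operator
$$
M_j=k_{j-1}\cdots k_1C_1g_1\cdots g_{j-1}
$$
is block triangular for the lexicographic order on the first $j-1$ indices. If these indices have content $\lambda$, the diagonal block is
\begin{equation}\label{block}
Z(\lambda)=\diag(c_1q^{2\lambda_1},\ldots ,c_Nq^{2\lambda_N}),\quad\text{acting on the $j$-th factor.}
\end{equation}

The operators $g$, $G$, $C$ preserve the color content. Also $k=k^0+k^+$, where $k^0$ preserves it, while $k^+$ preserves it modulo $2$ and increases the sum of the colors. Replacing $k$ by $k^0$ gives operators $Y_j^0$ with the same relations and the same joint spectrum as the $Y_j$. Fix a color content. We claim that the joint spectrum of the $Y_j^0$ on the corresponding subspace consists of the $y(\ba)$ with $\ba$ of that color content. This is an algebraic identity for the characteristic polynomial of $\sum t_jY_j^0$. So it suffices to prove it for generic $C$ and $q$ near $1$.

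At $q=1$ we have $g=P$, and $Y_j^0$ is $GC$ acting on the $j$-th factor. Hence, near $q=1$, the joint spectrum is simple, and its points $y'(\ba)$ and eigenvectors $v'_\ba$ are labeled by words. Since $Y_n=G_nM_n$, formula \eqref{block} and continuity give $y'_n(\ba)=q^{-2}z_{a_n}(\ba)$. The operator $g_j$ is close to $P$ and commutes with the $s_j$-symmetric polynomials in the $Y^0_l$. If $a_j\neq a_{j+1}$, this forces $y'(s_j\ba)=s_jy'(\ba)$. If $a_j=a_{j+1}$, it forces $g_jv'_\ba=qv'_\ba$, and so $y'_{j+1}(\ba)=q^2y'_j(\ba)$. By moving all copies of the letter $a_j$ to the end, we obtain $y'_j(\ba)=y_j(\ba)$, as claimed.

For regular $C$ the points $y(\ba)$ are distinct, which proves the proposition.
\end{proof}

The proof also shows that the component of $v_\ba$ with the lowest sum of colors has the color content of $\ba$, and that all components have this color content modulo $2$. By \eqref{bern}, $g_j$ preserves the span of $v_\ba$ and $v_{s_j\ba}$. Its diagonal entry at $v_\ba$ is $q-\beta(y_j(\ba),y_{j+1}(\ba))$, where
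$$
\beta(u,v)=\frac{qu-q^{-1}v}{u-v}.
$$
This entry equals $q$ if and only if $a_j=a_{j+1}$.

\begin{lem}\label{lem_bub}
For a word $\ba$ of length $n-2$ and $z_b=z_b(\ba)$, we have
$$
\cu\,v_\ba=\sum_b\alpha_b\,v_{\ba b\bar b},\qquad \ca\,v_{\ba bc}=\delta_{c\bar b}\,\alpha'_b\,v_\ba,\qquad\text{where}\quad
\alpha_b\alpha_b'=q^{-N}\prod_{c\neq b}\beta(z_b,z_c).
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem_cup}(1), $\cu$ and $\ca$ intertwine $Y_1,\ldots ,Y_{n-2}$. Hence they connect $v_\ba$ only with the vectors $v_{\ba bc}$. The letters $b$ and $c$ have the same color by parity. In the symplectic case, $b=c$ is excluded by \eqref{cupg}. This gives the first two formulas. Note that
\begin{equation}\label{ycup}
y(\ba b\bar b)=(y(\ba),z_b,\eta z_b).
\end{equation}
Following \cite{Na}, consider $\omega(t)=1+\ve\,\ca\,Y_{n-1}(t-Y_{n-1})^{-1}\cu$. By taking residues, we see that it suffices to prove
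\begin{equation}\label{bubble}
\omega(t)\,v_\ba=\prod_b\frac{t-q^{-2}z_b}{t-z_b}\,v_\ba.
\end{equation}

First let $n=2$, so that $z_b=\gamma_b$. Then $\omega(t)=\det(t-\widetilde Y)/\det(t-Y_1)$, where
$$
Y_1=g^{-1}G_2kC_1,\qquad \widetilde Y=(1-\ve E)Y_1=g^{-1}G_2(k-\ve Q)C_1.
$$
Both operators preserve the span of the two-colored tensors and agree there. On the span of the one-colored tensors, both are block triangular with respect to the color. So we may assume that there is only one color. In the orthogonal case, we then have $Y_1=\gamma_1$ and $\widetilde Y=q^{-2}\gamma_1$. In the symplectic case, $\omega(t)$ has at most simple poles at $\pm\gamma_1$ and no others, by \eqref{ycup}. It is even, as $Y_1$ anticommutes with $\diag(1,-1)^{\ot2}$. Also $\omega(\infty)=1$, and $\omega(0)=q^{-4}$ by \eqref{cupg}. Thus \eqref{bubble} holds for $n=2$.

In general, $Y_{n-1}=g_{n-1}^{-1}G_nk_{n-1}M_{n-1}$. Hence $\omega(t)$ is triangular in the standard basis, and its diagonal entries are given by the case $n=2$ with $C$ replaced by $Z(\lambda)$. For a tensor with the color content of $\ba$, this entry is the product in \eqref{bubble}. Since $v_\ba$ is an eigenvector of $\omega(t)$, we get \eqref{bubble} from its component with the lowest sum of colors.
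\end{proof}

The \emph{sector} $\Vc_n^m$ is the span of all $v_\ba$ with given differences $m=(\mu_b-\mu_{\bar b})_b$. In the orthogonal case, the only sector is $\Vc_n$. In the symplectic case, the sectors deform the weight spaces of the maximal torus of ${\rm Sp}_N$ which centralizes $GC$. The operators $g_j$, $Y_j$, $\rho$ and $E$ preserve the sectors. By Lemmas \ref{lem_cup}(3) and \ref{lem_tau}, so does $\Bc$, for generic $x$ and hence for all $x$.

\begin{thm}\label{thm_fil}
Every sector contains a vector $\xi$ such that $g_j\xi=q\xi$ for all $j$ and the subspaces
$$
F_d=\{f(Y_1,\ldots ,Y_n)\,\xi\ :\ f\text{ a polynomial of degree}\leqslant d\}
$$
exhaust the sector and are invariant under $g_1,\ldots ,g_{n-1}$ and $E$. The same statement holds with $Y_j^{-1}$ in place of $Y_j$, and also for the transposed operators on the dual of the sector.
\end{thm}

\begin{proof}
Call a vector \emph{symmetric} if all $g_j$ act on it by $q$. By the above description of $g_j$, if a symmetric vector has zero coordinate at $v_\ba$, then the same holds at all words of the same content. The space of symmetric vectors has dimension $\binom{N+n-1}{n}$, the number of contents. So there is a symmetric vector $\xi_n\in\Vc_n$ with all coordinates nonzero, and its components of different contents can be rescaled independently. For a function $f$ on words, let $f\xi_n$ be the coordinatewise product. By \eqref{bern}, we have $g_j(f\xi_n)=(T_jf)\xi_n$, where
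\begin{equation}\label{DL}
(T_jf)(\ba)=qf(\ba)+\beta(y_j(\ba),y_{j+1}(\ba))\,\big(f(s_j\ba)-f(\ba)\big).
\end{equation}
On polynomials in $y$, this operator does not increase the degree.

\emph{Step 1.} Let $p$ be the function supported on the words $\ba b\bar b$ and given by
$$
p(\ba b\bar b)=\prod_{c\neq b}\big(q^2z_b(\ba)-z_c(\ba)\big).
$$
We show by induction on $n$ that the $\xi_n$ can be chosen so that
\begin{equation}\label{xi}
\cu\,\xi_{n-2}=p\,\xi_n.
\end{equation}
Start with any $\xi_n$ and write $\cu\,\xi_{n-2}=\psi\,\xi_n$. By Lemma \ref{lem_bub}, the support of $\psi$ is exactly that of $p$. Since $T_j\psi=q\psi$ for $j\leqslant n-3$, the ratio $\psi(\ba b\bar b)/p(\ba b\bar b)$ depends only on $b$ and the total content. Fix this content and denote the ratio by $\kappa_b$. We need to show that $\kappa_b=\kappa_c$ whenever both are defined.

In the symplectic case, $T_{n-1}\psi=-q^{-1}\psi$ gives $\psi(\ba\bar bb)=-\psi(\ba b\bar b)$. The function $p$ has the same property, so $\kappa_b=\kappa_{\bar b}$.

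Now let $b$ and $c$ have different colors. Then there is a word $\ba b\bar bc\bar c$ of the given content. Write $\cu\cu\,\xi_{n-4}=f\xi_n$. By the induction hypothesis,
$$
f(\ba b\bar bc\bar c)=\kappa_c\,p(\ba b\bar b)\,p(\ba b\bar bc\bar c).
$$
Lemma \ref{lem_cup}(2) states that $(T_{n-3}-T_{n-1})T_{n-2}f=0$. Evaluate this at $\ba bc\bar c\bar b$, where $T_{n-2}f$ vanishes. With $u=z_b(\ba)$ and $v=z_c(\ba)$, we find
\begin{equation}\label{four}
\beta(u,v)\beta(u,\eta v)\,f(\ba c\bar cb\bar b)=\beta(v,u)\beta(v,\eta u)\,f(\ba b\bar bc\bar c).
\end{equation}
Up to a factor symmetric in $b$ and $c$, the product $p(\ba b\bar b)\,p(\ba b\bar bc\bar c)$ equals
$$
(q^2u-v)(v-q^2u)\qquad\text{or}\qquad(q^4u^2-v^2)(v^2-u^2)
$$
in the orthogonal and the symplectic case, respectively. On the other hand, $\beta(v,u)\beta(v,\eta u)$ equals
$$
\frac{q^2v-u}{v-q^2u}\qquad\text{or}\qquad\frac{q^4v^2-u^2}{q^2(v^2-u^2)}.
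$$
In both cases, the product of the two expressions is nonzero and symmetric in $u$ and $v$. Thus \eqref{four} gives $\kappa_b=\kappa_c$, and we can rescale $\xi_n$ to achieve \eqref{xi}.

\emph{Step 2.} Let $\xi$ be the component of $\xi_n$ in the sector $\Vc_n^m$. The $F_d$ exhaust the sector and are invariant under the $g_j$, so it remains to consider $E$. For a word $\ba$ of any length with the differences $m$, formula \eqref{yz} gives
$$
\chi_\ba(t):=\prod_b\big(t-z_b(\ba)\big)=\prod_b\big(t-\gamma_bq^{-m_b}\big)\prod_j\frac{t-q^2y_j(\ba)}{t-y_j(\ba)}.
$$
Hence the coefficient of $t^{\pm N-r}$ in the expansion of $\chi_\ba(t)^{\pm1}$ at infinity is a polynomial in $y(\ba)$ of degree at most $r$.

Let $f$ be a polynomial of degree $d$. By Lemma \ref{lem_bub} and \eqref{xi}, on our sector $\ca(f\xi_n)$ is a constant multiple of $\bar f\xi_{n-2}$, where
$$
\bar f(\ba)=\sum_b\frac{f(y(\ba),z_b,\eta z_b)}{\prod_{c\neq b}(z_b-z_c)},\qquad z_b=z_b(\ba).
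$$
This is the coefficient of $t^{-1}$ in $f(y(\ba),t,\eta t)/\chi_\ba(t)$. So it is a polynomial in $y_1,\ldots ,y_{n-2}$ of degree at most $d-N+1$. By \eqref{ycup} and \eqref{xi}, $E(f\xi)$ is a multiple of $\bar fp\,\xi$. It remains to show that $p$ is given on the sector by a polynomial of degree at most $N-1$.

In the orthogonal case, its value at $\ba bc$ is the divided difference
$$
\frac{\chi_\ba(y_n)-\chi_\ba(y_{n-1})}{y_n-y_{n-1}}.
$$
In the symplectic case, consider the divided difference
$$
p_0(\ba bc)=\frac{\chi_{\ba bc}(q^2y_{n-1})-\chi_{\ba bc}(-q^2y_n)}{q^2y_{n-1}+q^2y_n}.
$$
It vanishes for $c\neq b,\bar b$, and it equals $2q^2(q^2+1)^{-1}p$ for $c=\bar b$. By \eqref{DL}, we have $(T_{n-1}-q)p_0=-2q\,p$. In both cases the degree is at most $N-1$, as required.

\emph{Step 3.} We have used only the affine Hecke relations, \eqref{yz}, the first two relations in \eqref{cupg}, Lemma \ref{lem_cup}(2) and Lemma \ref{lem_bub}, where the constant $q^{-N}$ played no role. These are preserved by transposition, which exchanges $\cu$ and $\ca$. They are also preserved when $q,\eta,g_j,Y_j,\gamma_b$ are replaced by their inverses. This gives the last assertion.
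\end{proof}

\section{Cyclic vectors for the Bethe algebra}

In this section, we prove the completeness theorem. Call $x$ \emph{admissible} if
$$
x_i\neq q^2x_j,\qquad x_ix_j\neq1,\,q^{-2N}\quad\text{for } i\neq j,\qquad\text{and}\qquad x_i^2\neq q^{-2}\quad\text{for all } i.
$$
By Lemma \ref{lem_cup}(3) and \eqref{cupg}, this means precisely that the factors in \eqref{scat} are invertible for all permutations of $x$. The $x_j$ need not be distinct.

\begin{thm}\label{thm_cyc}
Let $C$ be regular and $x$ admissible. Then every sector of $\Vc_n$, as well as its dual, is a cyclic $\Bc$-module. Consequently:
\begin{enumerate}
\item The image of $\Bc$ in the endomorphisms of a sector is a maximal commutative subalgebra. It is Frobenius, and the sector is its regular representation.
\item Every joint eigenspace of the coefficients of $\tau(z)$ in a sector is one-dimensional.
\end{enumerate}
\end{thm}

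\begin{proof}
Denote the given point by $x^\circ$ and regard $x_1,\ldots ,x_n$ as variables. Let $\Rc$ be the ring of rational functions which are regular at all permutations of $x^\circ$. Fix a sector $\Vc$. Let $\xi$ and $F_d$ be given by Theorem \ref{thm_fil} for the operators $Y_j^{-1}$. Let $\Nc$ be the $\Rc$-submodule of $\Rc\ot\Vc$ spanned by the vectors $b\xi$, where $b$ runs over the monomials in the coefficients of $\tau(z)$. We shall prove that $\Nc=\Rc\ot\Vc$. Setting $x=x^\circ$ then shows that $\xi$ is cyclic.

By \eqref{exch}, the involutions
$$
\sigma_j=\frac{g_j(x_j/x_{j+1})}{q-q^{-1}x_j/x_{j+1}}\,s_j
$$
of $\Rc\ot\Vc$ commute with $\tau(z)$. They fix $\xi$, so $\sigma_j(fb\xi)=(s_jf)\,b\xi$ for $f\in\Rc$. Hence $\Nc$ is invariant under $\sigma_j$, and also under the divided difference $(1-x_j/x_{j+1})^{-1}(\sigma_j-1)$. The latter maps a constant vector $v\in\Vc$ to a unit multiple of $(g_j-q)v$. Therefore,
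\begin{equation}\label{const}
\Nc\cap\Vc\ \text{ is invariant under }\ g_1,\ldots ,g_{n-1}.
\end{equation}

The operator $\tau(x_1)$ preserves $\Nc$ and is invertible over $\Rc$. By the Cayley--Hamilton theorem, its inverse preserves $\Nc$ as well. Let $s=s_1\cdots s_{n-1}$. By \eqref{scat} and Lemma \ref{lem_cup}(3), up to a unit of $\Rc$ we have
$$
\tau(x_1)=\sigma_1\cdots\sigma_{n-1}\,s^{-1}U\rho,
$$
where $U$ is an invertible element of the $\Rc$-algebra generated by the $g_j$ and $E$. Thus $s^{-1}U\rho$ maps $\Nc$ onto itself. By Theorem \ref{thm_fil}, $s^{-1}U$ preserves $\Rc\ot F_d$.

Suppose that $F_d\subset\Nc$, which holds for $d=0$. For $v\in F_d$ we have $(s^{-1}U\rho)\rho^{-1}v\in\Nc$, so that $\rho^{-1}v\in\Nc$. By \eqref{const} and the definition of $Y_j$, this gives $Y_j^{-1}F_d\subset\Nc$ for all $j$. Hence $F_{d+1}\subset\Nc$, and by induction $\Nc=\Rc\ot\Vc$.

For the dual space, take the filtration of Theorem \ref{thm_fil} for the operators $Y_j^t$ and define $\Nc$ by means of $\tau(z)^t$. Let $\sigma'_j$ be defined as $\sigma_j$, but with $s_j$ placed on the left. These operators commute with $\tau(z)^t$, so \eqref{const} holds again. Up to a unit, $\tau(x_1)^t=\rho^tU^ts\,\sigma'_{n-1}\cdots\sigma'_1$, and $U^ts$ maps $\Rc\ot F_d$ onto itself. Hence $F_d\subset\Nc$ implies $\rho^tF_d\subset\Nc$, and the induction proceeds as before.

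A faithful cyclic module over a commutative algebra is the regular module, and its commutant is the algebra itself. If the dual module is also cyclic, the algebra is Frobenius. This gives (1) and (2).
\end{proof}

\begin{kor}\label{kor_simple}
Let $q>0$, $q\neq1$. Suppose that $|c_a|=1$, the $\gamma_a$ are distinct, and $|x_j|=q^{-N/2}$. For $N=2$, suppose also that $x_j^2\neq q^{-2}$. Then $\Bc$ is diagonalizable and has simple spectrum on every sector.
\end{kor}

\begin{proof}
The matrix $C$ is regular and $x$ is admissible, so it suffices to prove diagonalizability. Equip $\CC^N$ with the Hermitian form $\langle e_a,e_b\rangle=\delta_{ab}q^a$. Then $g$ is self-adjoint, and $C$, $G$ and $g(u)$ with $|u|=1$ are multiples of unitary operators. The operator $A=Qk^{-1}$ is self-adjoint. One checks on the span of the $e_a\ot e_a$ that $k^*(1-\ve A)k=1$. Since $\ve A^2=(1-q^{-2N})A$, for $|u|=q^N$ we get
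$$
k(u)^*k(u)=|1-u|^2\,k^*(1-\ve A)k=|1-u|^2.
$$
By \eqref{scat} and \eqref{scatj}, the commuting operators $\tau(x_j)$ are normal. By Lemma \ref{lem_tau}, the coefficients of $\tau(z)$ are normal at generic points of the torus $|x_j|=q^{-N/2}$, and hence at all of its points.
\end{proof}

\section{Spectrum in the orthogonal case}

In this section, we assume that $G=1$ and find defining relations for $\Bc$. They are analogous to the fusion relations used in \cite{CYSW,MN}. Let $\pi(z)=\prod_j(1-z/x_j)$.

For $I=\{i_1<\cdots<i_r\}$ and $J=\{j_1<\cdots<j_r\}$, define the normalized quantum minor $\ell^I_J(z)$ by
$$
\sum_{\sigma\in\mathcal S_r}(-q)^{-l(\sigma)}L_{i_{\sigma(1)}j_1}(q^{2r-2}z)\cdots L_{i_{\sigma(r)}j_r}(z)=\pi(q^2z)\cdots\pi(q^{2r-2}z)\,\ell^I_J(z).
$$
These form a matrix $L^{(r)}(z)$ on the space $\Lambda^r$ with the basis $(e_I)$. For $|M|=r+1$ and $m\in M$ let
$$
f_{M,m}=(-q)^{\#\{l\in M\,:\,l>m\}}\,e_{M\setminus m}\ot e_m\in\Lambda^r\ot\CC^N.
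$$
Let $\varpi\colon\Lambda^r\ot\CC^N\to\Lambda^{r+1}$ send $f_{M,m}$ to $e_M$, and $e_J\ot e_m$ with $m\in J$ to zero.

We recall some standard properties of quantum minors; see \cite[Sect. 4]{MRS}. Permuting the columns by $\sigma$ multiplies a minor by $(-q)^{-l(\sigma)}$. A minor commutes with the entries of its submatrix, so $\ell^I_J(z)$ and $\ell^I_J(w)$ commute. The Laplace expansions read
\begin{align}
\varpi\,L^{(r)}_1(q^2z)L_2(z)&=\pi(q^2z)\,L^{(r+1)}(z)\,\varpi,\label{lap1}\\
L^{(r)}_1(z)L_2(q^{2r}z)\,\varpi^t&=\pi(q^{2r}z)\,\varpi^tL^{(r+1)}(z).\label{lap2}
\end{align}
Let $R^{(r)}(z)$ denote $L^{(r)}(z)$ for $n=1$ and $x_1=1$. Then $L^{(r)}(z)=R^{(r)}_{01}(z/x_1)\cdots R^{(r)}_{0n}(z/x_n)$ and
\begin{equation}\label{frtt}
R^{(r)}(z/w)L_1^{(r)}(z)L_2(w)=L_2(w)L_1^{(r)}(z)R^{(r)}(z/w).
\end{equation}

The matrix $R^{(r)}(z)$ preserves weights, and its entries are computed by placing the relevant column last. It multiplies $e_J\ot e_m$ with $m\in J$ by $q-q^{-1}z$, and
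$$
R^{(r)}(z)f_{M,m}=(1-z)f_{M,m}+(1-q^2)\Big(\sum_{l>m}f_{M,l}+q^{-2}z\sum_{l<m}f_{M,l}\Big).
$$
In particular, $R^{(r)}(q^2)$ vanishes on $\ker\varpi$. An $l\times l$ matrix of this form has determinant $(1-q^{-2}z)^{l-1}(1-q^{2l-2}z)$. Hence the diagonal entry of $R^{(r)}(z)^{-1}$ at each $f_{M,m}$ is
$$
d(z)=\frac{1-q^{2r-2}z}{(1-q^{-2}z)(1-q^{2r}z)}.
$$

Let $c_I=\prod_{i\in I}c_i$ and define
$$
\tau_r(z)=\sum_{|I|=|J|=r}c_I\,\ell^I_J(z)\,\ell^I_J(q^{2-2r}/z),
$$
so that $\tau_1=\tau$. The leading and the constant term of $L^{(r)}(z)$ are triangular in opposite directions. Together with the above properties, this gives
\begin{gather}
\tau_r(z)=\tau_r(q^{2-2r}/z),\qquad \tau_r(z)=\frac{(-z)^n}{x_1\cdots x_n}\sum_{|I|=r}c_I+O(z^{n-1})\quad\text{as }z\to\infty,\label{rel1}\\
\tau_N(z)=c_1\cdots c_N\,q^{2n}\,\pi(q^{-2}z)\,\pi(q^{-2N}/z).\label{rel2}
\end{gather}

\begin{lem}
For $r=1,\ldots ,N-1$, the following congruence holds modulo $\pi(z)$:
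\begin{align}
&(z^2-1)(z^2-q^{-2r-2})\,\tau_r(q^2z)\,\tau_1(z)\nonumber\\
&\qquad\equiv(z^2-q^{-2})(z^2-q^{-2r})\,\pi(q^2z)\,\pi(1/z)\,\tau_{r+1}(z).\label{rel3}
\end{align}
\end{lem}

\begin{proof}
The remainder modulo $\pi(z)$ depends continuously on $x$. So it suffices to prove the equality at $z=x_j$ for generic $x$. Let $1,3$ label two copies of $\Lambda^r$ and let $2,4$ label two copies of $\CC^N$. Put $u=q^{-2r}z^{-2}$. By \eqref{frtt}, we have
$$
\tau_r(q^2z)\tau_1(z)=\Phi\cdot L^{(r)}_1(q^2z)L_2(z)\cdot L^{(r)}_3(q^{-2r}/z)L_4(1/z)\cdot\Psi,
$$
where
$$
\Phi=\sum_{I,i}c_Ic_i\,(e_I\ot e_i\ot e_I\ot e_i)^t\,R^{(r)}_{32}(u)^{-1},\qquad
\Psi=R^{(r)}_{32}(u)\sum_{J,m}e_J\ot e_m\ot e_J\ot e_m.
$$
The operator $L^{(r)}_1(q^2z)L_2(z)$ is a product over the sites, and each factor preserves $\ker\varpi\ot\Vc_n$ by \eqref{lap1}. At $z=x_j$, the $j$-th factor is $\ve$ times a permutation times $R^{(r)}_{12}(q^2)$. Hence the product factors through $\varpi_{12}$.

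Since $R^{(r)}$ preserves weights, only its diagonal entries and those of its inverse contribute to the following expressions:
$$
\varpi_{12}\Psi=(1-u)\sum_Me_M\ot\varpi^te_M,\qquad \Phi(\,\cdot\ot\varpi^te_M)=d(u)\,c_M\,e_M^t\,\varpi.
$$
By applying \eqref{lap2} and then \eqref{lap1}, we obtain
$$
\tau_r(q^2z)\tau_1(z)=(1-u)\,d(u)\,\pi(q^2z)\,\pi(1/z)\,\tau_{r+1}(z),
$$
which is the required equality.
\end{proof}

Now regard \eqref{rel1}--\eqref{rel3} as equations for scalar Laurent polynomials $\tau_1,\ldots ,\tau_N$. Conditions \eqref{rel1} and \eqref{rel2} leave $n$ unknown coefficients in each of $\tau_1,\ldots ,\tau_{N-1}$. Let $\Oc$ be the quotient of the polynomial ring in these unknowns by the $n(N-1)$ equations \eqref{rel3}.

\begin{thm}\label{thm_spec}
Suppose that $x_i\neq q^2x_j$ and $x_ix_j\neq1,q^{-2},\ldots ,q^{-2N}$ for all $i,j$. Then $\Oc$ is a complete intersection of dimension $N^n$ over $\CC$.
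\begin{enumerate}
\item If $C$ is regular, then $\Oc\cong\Bc$. The joint eigenvectors of $\tau(z)$, up to scalars, correspond bijectively to the solutions of \eqref{rel1}--\eqref{rel3}.
\item For any invertible diagonal $C$, the joint eigenvalues of the $\tau_r(z)$ are exactly the solutions of \eqref{rel1}--\eqref{rel3}. The dimension of a generalized eigenspace is the multiplicity of the corresponding solution.
\end{enumerate}
\end{thm}

\begin{proof}
Give degree $r$ to the unknown coefficients of $\tau_r$. The $r$-th congruence consists of $n$ equations of degree at most $r+1$. Their parts of degree $r+1$ are obtained by setting $\tau_N$ and the prescribed leading coefficients to zero. We claim that this homogeneous system has only the zero solution.

By the assumptions, the scalar factors in \eqref{rel3} are invertible modulo $\pi$. Hence $\pi_1=\gcd(\pi,\tau_1)$ divides every $\tau_r$. If $\tau_{r+1}=0$, then $\pi/\pi_1$ divides $\tau_r(q^2z)$. So $\tau_r$ has $n$ zeros, counted with multiplicity, among the points $x_j$ and $q^2x_j$. The images of these zeros under $z\mapsto q^{2-2r}/z$ are $n$ further zeros, again by the assumptions. As $\tau_r$ involves only the powers $z^{1-n},\ldots ,z^{n-1}$, it vanishes. The claim follows by descending induction on $r$.

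Thus the top degree parts form a regular sequence, and
$$
\dim\Oc=\prod_{r=1}^{N-1}\Big(\frac{r+1}{r}\Big)^n=N^n.
$$
Moreover, $\Oc$ has a monomial basis which does not depend on $C$.

The operator $\tau_{r+1}(z)$ is determined by \eqref{rel1} and its residue modulo $\pi$, since $x_ix_j\neq q^{-2r}$. Hence, by \eqref{rel3}, the coefficients of all $\tau_r(z)$ lie in $\Bc$, and we get a surjection $\Oc\to\Bc$. For regular $C$, Theorem \ref{thm_cyc} gives $\dim\Bc=N^n$, which proves (1). In that case, every polynomial in the unknowns has the same characteristic polynomial on $\Oc$ and on $\Vc_n$. By continuity, this holds for all $C$, which proves (2).
\end{proof}

\section{The open XXZ chain}\label{sec_xxz}

For $N=2$, the reflection equation has further solutions, which depend on the spectral parameter and describe arbitrary boundary fields. In this section, we extend the results to these solutions, written in the usual untwisted form. We assume only that $q^4\neq1$.

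The general boundary matrices \cite{dVG} are
$$
K^\pm(z)=\alpha_\pm z+\beta_\pm+(z^{-1}-z)\kappa^\pm,\qquad
\kappa^-=\begin{pmatrix}\alpha_-&\mu_-\\ \nu_-&0\end{pmatrix},\quad
\kappa^+=\begin{pmatrix}0&\mu_+\\ \nu_+&\alpha_+\end{pmatrix}.
$$
Let $D=\diag(q,q^{-1})$ and $\widehat K(z)=D^{1/2}K^+(q^{-2}z)D^{1/2}$. Sklyanin's transfer matrix is
$$
t(z)=z^{-n}\tr_0\,\widehat K_0(z)\,R_{01}(z/x_1)\cdots R_{0n}(z/x_n)\,K^-_0(z)\,R_{n0}(zx_n)\cdots R_{10}(zx_1).
$$
We use the following known facts \cite{Sk,dVG,CYSW}, which are usually stated in the variable $u$ with $z=e^{-2u}$, after a diagonal change of basis. The matrix $K=K^-$ satisfies
\begin{equation}\label{ure}
R_{12}(z/w)K_1(z)R_{21}(zw)K_2(w)=K_2(w)R_{12}(zw)K_1(z)R_{21}(z/w),
\end{equation}
the coefficients of $t(z)$ commute, and
\begin{equation}\label{x1}
t(z)=t(q^2/z),\qquad t(z)=q^{-n-2}(\mu_+\nu_-+\mu_-\nu_+)\,z^{n+2}+O(z^{n+1})\quad\text{as }z\to\infty.
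\end{equation}

Fix eigenvalues $\lambda_\pm$ of $\kappa^\pm$ and an eigenvector $w$ of $\kappa^-$ for $\lambda_-$. Let
$$
\theta_\pm(z)=\alpha_\pm z+\beta_\pm+(z^{-1}-z)\lambda_\pm,\qquad w_l=\diag(1,q^l)\,w.
$$
Then $K^\pm(z)K^\pm(1/z)=\theta_\pm(z)\theta_\pm(1/z)=\det K^\pm(z)$. Define
$$
\phi(z)=z^{-n}\,\frac{q^2-q^{-2}z^2}{q-q^{-1}z^2}\,\theta_+(z)\,\theta_-(z)\prod_j(q-q^{-1}z/x_j)(q-q^{-1}zx_j).
$$
Since $K^-(\pm1)$ is a scalar and $g(u)g(1/u)=(q-q^{-1}u)(q-q^{-1}u^{-1})$, we have
\begin{equation}\label{x2}
t(\pm1)=\phi(\pm1).
\end{equation}
Conditions \eqref{x1} and \eqref{x2} leave $n$ unknown coefficients in a scalar Laurent polynomial $t(z)$. Let $\Oc$ now be the commutative algebra on these unknowns, defined by the $n$ equations
\begin{equation}\label{x3}
\frac{t(z)\,t(1/z)-\phi(z)\,\phi(1/z)}{(z-z^{-1})^2}\equiv0\quad\text{modulo}\quad\prod_j(z+z^{-1}-x_j-x_j^{-1}).
\end{equation}

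\begin{thm}\label{thm_xxz}
Suppose that $x_i^{\pm1}x_j^{\pm1}\neq q^2$ and $x_j^{\pm2}\neq q^4$ for all $i,j$ and all signs, and that the matrices $K^\pm(x_j)$ are invertible. Suppose also that $w$ can be chosen so that none of $w_{1-n},w_{3-n},\ldots ,w_{n-1}$ is an eigenvector of $\kappa^+$.
\begin{enumerate}
\item The coefficients of $t(z)$ generate an algebra isomorphic to the complete intersection $\Oc$, and $(\CC^2)^{\ot n}$ is its regular representation. The joint eigenvectors, up to scalars, correspond bijectively to the solutions of \eqref{x1}--\eqref{x3}.
\item The spectrum is simple, so that there are exactly $2^n$ solutions, in each of the following cases:
\begin{enumerate}
\item $q,\alpha_\pm,\beta_\pm$ are real, $\nu_\pm=\overline{\mu_\pm}$ and $|x_j|=1$;
\item $|q|=1$, $\beta_\pm=\overline{\alpha_\pm}$, $\nu_\pm=-\overline{\mu_\pm}$ and $x_j>0$.
\end{enumerate}
\end{enumerate}
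\end{thm}

\begin{proof}
The vector $\xi=w_{1-n}\ot\cdots\ot w_{-1}\ot w_0$ satisfies $g_j\xi=q\xi$ and $\kappa^-_n\xi=\lambda_-\xi$. We first show that it generates $\Vc_n$ under the $g_j$ and $\kappa_1^+$, by using product states similar to those in \cite{ZKP}. For $J\subset\{1,\ldots ,n\}$, let $V_J$ be the tensor product whose $j$-th factor is $\CC^2$ if $j\in J$, and is the line through $w_{j-n+2\#\{l\in J:\,l>j\}}$ otherwise. Thus $V_\emptyset=\CC\xi$. By the assumption on $w$, we have
$$
V_J+\kappa_1^+V_J=V_{J\cup\{1\}}\qquad\text{if }1\notin J.
$$
The three-dimensional space $\CC^2\ot w_l+w_{l+1}\ot\CC^2$ is $g$-invariant, as its annihilator is spanned by an eigenvector of $g^t=g$. Its subspace $\CC^2\ot w_l$ is not invariant, since it neither consists of symmetric vectors nor contains the indecomposable eigenvector for $-q^{-1}$. Hence
$$
V_J+g_jV_J\supset V_{s_jJ}\qquad\text{if }j\in J,\ j+1\notin J.
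$$
These two moves produce every $V_J$, including $\Vc_n$.

We now follow the proof of Theorem \ref{thm_cyc}. Let $\Rc$ consist of the rational functions regular on the orbit of the given point under permutations and inversions of the coordinates. Let $\Nc$ be the $\Rc$-span of the vectors $b\xi$, where $b$ is a monomial in the coefficients of $t(z)$. Define $\sigma_1,\ldots ,\sigma_{n-1}$ as before, so that \eqref{const} holds. Let $s_0$ and $s_n$ invert $x_1$ and $x_n$, respectively, and introduce the involutions
$$
\sigma_0=\frac{K_1^+(1/x_1)}{\theta_+(1/x_1)}\,s_0,\qquad \sigma_n=\frac{K^-_n(x_n)}{\theta_-(x_n)}\,s_n,\qquad \sigma=\sigma_1\cdots\sigma_{n-1}\sigma_n\sigma_{n-1}\cdots\sigma_1.
$$
By the Yang--Baxter equation and \eqref{ure}, the operators $\sigma_1,\ldots ,\sigma_n$ commute with $t(z)$. They also fix $\xi$. A direct computation gives
$$
\tr_0\,\widehat K_0(z)\,g_{01}(z^2)=(q^2-q^{-2}z^2)\,K_1^+(z).
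$$
Together with $R(1)=\ve P$, this shows that $\hat t(z)=t(z)/\phi(z)$ satisfies
\begin{equation}\label{ss}
\hat t(x_1)=\sigma\sigma_0,\qquad\text{and hence}\qquad \hat t(1/x_1)=\sigma\,\hat t(x_1)\,\sigma=\sigma_0\sigma.
\end{equation}
Therefore $\sigma_0(fb\xi)=(s_0f)\,\hat t(1/x_1)\,b\xi$ for $f\in\Rc$. By \eqref{x2}, the operator $(x_1-x_1^{-1})^{-1}(\hat t(1/x_1)-1)$ is an $\Rc$-linear combination of $1$ and the coefficients of $t(z)$. So $(x_1-x_1^{-1})^{-1}(\sigma_0-1)$ preserves $\Nc$. It maps a constant vector $v$ to a unit multiple of $(\kappa_1^+-\lambda_+)v$. Thus $\Nc\cap\Vc_n$ contains $\xi$ and is invariant under the $g_j$ and $\kappa_1^+$. It follows that $\Nc=\Rc\ot\Vc_n$, so $\xi$ is cyclic at the given point.

By \eqref{ss} and symmetry, $\hat t(x_j)\,\hat t(1/x_j)=1$ for all $j$. This proves \eqref{x3} for the operator $t(z)$ when $x$ is generic, and then in general by continuity. The difference of two solutions of \eqref{x1} and \eqref{x2} has the form $z^{-2}(z^2-1)(z^2-q^4)v(z)$, where $v(z)=v(q^2/z)$ involves only $z^{1-n},\ldots ,z^{n-1}$. The quadratic part of \eqref{x3} states that $v(z)v(1/z)$ is divisible by the product in \eqref{x3}. Then $v$ has at least $n$ zeros among the $x_j^{\pm1}$, counted with multiplicity, and $n$ further zeros among the $q^2x_j^{\pm1}$. Hence $v=0$. So $\Oc$ is a complete intersection of dimension $2^n$, and in particular it is Frobenius. Since $\Vc_n$ is a cyclic $\Oc$-module of the same dimension, (1) follows.

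In case (a), each $\sigma_j$ with $0\leqslant j\leqslant n$ is $s_j$ times a multiple of a unitary matrix. In case (b), the same is true after conjugation by $\bigotimes_j\diag(x_j^{1/4},x_j^{-1/4})$. By \eqref{ss}, the operators $t(x_j)$ are normal in the corresponding basis. By \eqref{x1} and \eqref{x2}, for generic $x$ they span, together with $1$, the coefficients of $t(z)$. These coefficients are therefore normal for all $x$ by continuity, and (2) follows from (1).
\end{proof}

We conclude with the homogeneous chain, where $x_1=\cdots=x_n=1$ and the logarithmic derivative of $t(z)$ at $z=1$ gives the XXZ Hamiltonian with boundary fields.

\begin{kor}
Let $x_1=\cdots=x_n=1$, $q^4\neq1$ and $\alpha_\pm+\beta_\pm\neq0$, and let $w$ satisfy the assumption of Theorem \ref{thm_xxz}. The eigenvalues of the transfer matrix are exactly the Laurent polynomials which satisfy \eqref{x1}, \eqref{x2} and
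$$
t(z)\,t(1/z)=\phi(z)\,\phi(1/z)+O\big((z-1)^{2n+2}\big).
$$
Each of them has a one-dimensional eigenspace. In the cases {\rm(a)} and {\rm(b)} there are exactly $2^n$ of them.
\end{kor}

\end{document}
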